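\documentclass{amsart}
\usepackage{amsmath, amssymb, amsfonts, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\EE{{\mathbb E}}
\def\E{{\mathcal E}}
\def\B{{\mathcal B}}

\begin{document}
\openup 1\jot

\title{A counterexample to the converse of the Toeplitz--Hausdorff theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every bounded operator on the complex Gurariy space has a convex numerical range, whose closure is a disc. Hence convexity of all numerical ranges does not characterize Hilbert spaces. Applications to Birkhoff--James orthogonality and to norms of derivations are included.
\end{abstract}

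\maketitle

\section{Introduction}

If $T$ is an operator on a complex Hilbert space, then the numbers $\langle Tx,x\rangle$ with $\|x\|=1$ form a convex set. This is the theorem of Toeplitz \cite{toeplitz} and Hausdorff \cite{hausdorff}. In a Banach space $X$ over $\FF\in\{\RR,\CC\}$ the role of $\langle\cdot,x\rangle$ is played by the supporting functionals at $x$, and the \emph{numerical range} of a bounded operator $T\in\B(X)$ is
$$V(T)=\{f(Tx);\;\; x\in X,\ f\in X^*,\ \|x\|=\|f\|=f(x)=1\}.$$
This definition is due to Bauer \cite{bauer}. Lumer \cite{lumer} selects one supporting functional at each unit vector and obtains a subset $W(T)\subseteq V(T)$, which depends on the selection. On a complex space $V(T)$ is always connected \cite{bcs}, but Nirschl and Schneider \cite{nirschl} found that it need not be convex. Convexity fails already on the two-dimensional space $\ell_p^2$, $p\neq2$. See Zenger \cite{zenger}, the book by Bonsall and Duncan \cite{bd}, and the recent papers \cite{mandal,muller}.

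This leads to the converse problem: \emph{if every operator on a complex Banach space has a convex numerical range, must the space be a Hilbert space?} To our knowledge it has remained open. Two close relatives of the Toeplitz--Hausdorff theorem suggest a positive answer. The Bhatia--\v Semrl description of orthogonal matrices \cite{bhatia} characterizes inner product spaces among real finite-dimensional spaces \cite{benitez}. Stampfli's formula for the norm of a derivation \cite{stampfli} was shown by Johnson \cite{johnson} to fail on $\ell_p$ and $L_p(0,1)$ for $1<p<\infty$, $p\ne2$, and on complex $L_1$-spaces of dimension at least three.

We show that the answer is negative, and that a classical separable space is a counterexample. Call a Banach space $X$ with $\dim X\ge2$ a space \emph{of Poulsen type} if $X^*$ is isometric to some $L_1(\mu)$ and the dual ball $B_{X^*}$ contains a convex set $K$ such that
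\begin{itemize}
\item[(a)] $\|x\|=\sup_{f\in K}|f(x)|$ for all $x\in X$,
\item[(b)] the extreme points of $B_{X^*}$ which lie in $K$ are weak$^*$ dense in $K$.
\end{itemize}
The Gurariy space $\GG$ \cite{gurariy} is of Poulsen type, with $K=B_{\GG^*}$; see \cite{los} for real scalars and \cite{lupini} for complex ones. It contains an isometric copy of every separable Banach space, and we recall a concrete model in Remark~\ref{model}. The space of real continuous affine functions on the Poulsen simplex is another example.

\begin{theorem}\label{main}
Let $X$ be a Banach space of Poulsen type over $\FF$. Then there is a linear functional $\chi\colon\B(X)\to\FF$ such that, for every $T\in\B(X)$ and with $r(T):=\|T-\chi(T)I\|$, the following hold:
\begin{enumerate}
\item $\|T-\lambda I\|=|\chi(T)-\lambda|+r(T)$ for all $\lambda\in\FF$,
\item $\{z\in\FF;\;|z-\chi(T)|<r(T)\}\subseteq V(T)\subseteq\{z\in\FF;\;|z-\chi(T)|\le r(T)\}$,
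\item if $X$ is separable, then the inclusions in \textup{(2)} also hold for each Lumer numerical range $W(T)$.
\end{enumerate}
In particular, on the complex Gurariy space the sets $V(T)$ and $W(T)$ are convex for every bounded operator $T$.
\end{theorem}

By (1), the Daugavet equation $\|I+T\|=1+\|T\|$ holds on the hyperplane $\ker\chi$. The closest earlier result in this direction is due to Werner \cite{werner}, who proved the equation for weakly compact operators on $L_1$-preduals under a non-discreteness assumption; see also Weis and Werner \cite{weis}. Conditions (a)--(b) cannot be replaced by non-discreteness, since the theorem fails for $C[0,1]$ (Remark~\ref{C01}). Our method gives no information on reflexive spaces.

\section{Proof of main theorem}

Let $X$ be of Poulsen type and fix a set $K$ which satisfies (a)--(b). By an \emph{open set} we will always mean a non-empty, relatively weak$^*$ open subset of $K$. We identify $X^*$ with $L_1(\mu)$, denote its positive cone by $L_1^+$, and call $f,g\in X^*$ \emph{disjoint} if $|f|\wedge|g|=0$. Recall that
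\begin{equation}\label{almost}
\|f+g\|\ge\|f\|+\|g\|-2\big\||f|\wedge|g|\big\|.
\end{equation}
Also, if $\EE$ denotes the average over all signs $\theta_1,\dots,\theta_n\in\{-1,1\}$ and $|b_i|\le w\in L_1^+$ for each $i$, then the Cauchy--Schwarz inequality, applied pointwise, gives
\begin{equation}\label{signs}
\EE\Big\|\sum_{i=1}^n\theta_ib_i\Big\|\le\int\Big(\sum_{i=1}^n|b_i|^2\Big)^{1/2}d\mu\le\sqrt n\,\|w\|.
\end{equation}

Let $\E$ be the set of extreme points of $B_{X^*}$, and put $\E(U):=\E\cap U$. The elements of $\E$ are the unimodular multiples of normalized indicator functions of atoms, so any two of them are proportional or disjoint. Given $e\in\E$, each $f\in X^*$ decomposes uniquely as $f=\pi_e(f)e+f'$ with $f'$ disjoint from $e$. The functional $\pi_e$ is linear and $\|f\|=|\pi_e(f)|+\|f'\|$. For $T\in\B(X)$ we define
$$a(e)=a_T(e):=\pi_e(T^*e)\quad\text{ and }\quad R(e):=T^*e-a(e)e.$$
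We think of $a(e)$ as a diagonal entry of $T^*$. Since $R(e)$ is disjoint from $e$,
\begin{equation}\label{diag}
\|(T^*-\lambda)e\|=|a(e)-\lambda|+\|R(e)\|;\qquad e\in\E,\ \lambda\in\FF.
\end{equation}
We will need the principle of local reflexivity in the following form.

\begin{proposition}[\cite{jrz}]\label{plr}
Let $E\subseteq X^{**}$ be a finite-dimensional subspace, $f\in X^*$ and $\eta>0$. Then there is a linear map $L\colon E\to X$ with $\|L\|\le1+\eta$ which fixes $E\cap X$ pointwise and satisfies $f(Lu)=u(f)$ for all $u\in E$.
\end{proposition}

The plan of the proof is as follows. The Daugavet equation holds for an operator whose diagonal is small on a dense set; this idea is taken from \cite{werner,weis}. Our task is to show that the diagonal of \emph{every} operator is almost constant on a dense set. To this end we introduce a bounded function $\rho$ on $K$ which measures how far the functions $R(e)$, with $e$ near a given point, are from being uniformly integrable. It turns out that $\rho$ is midpoint concave and that its second differences dominate the first differences of the diagonal. Summing along a segment then shows that the diagonal cannot vary. The splitting of $R(e)$ into a dominated part and an almost disjoint part is in the spirit of Kadec and Pe\l czy\'nski \cite{kp}.

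Until the end of the proof of Lemma~\ref{generic} we fix $T$ with $\|T\|\le\frac12$, so that $a$ takes values in $D:=\{\lambda\in\FF;\;|\lambda|\le\frac12\}$. Call $\Omega\subseteq\E$ \emph{thin} if it is covered by finitely many one-dimensional subspaces. Put $m(\Omega):=-\infty$ if $\Omega$ is thin, and otherwise
$$m(\Omega):=\inf_{w\in L_1^+}\ \sup_{e\in\Omega}\big\|(|R(e)|-w)^+\big\|\in[0,\tfrac12].$$
Then
\begin{equation}\label{max}
m(\Omega\cup\Omega')=\max\{m(\Omega),m(\Omega')\}.
\end{equation}
Indeed, we may add the functions $w$ chosen for $\Omega$ and for $\Omega'$. A thin set gives rise to only finitely many functions $|R(e)|$, and these can be added to $w$ as well.

For $f\in K$ let
$$\rho(f):=\inf\{m(\E(U));\;\;U\ni f\text{ open}\}.$$
Let $A(f)$ be the set of all $\alpha\in D$ such that
$$m\big(\{e\in\E(U);\;|a(e)-\alpha|<\varepsilon\}\big)\ge\rho(f)\quad\text{ for all open }U\ni f\text{ and all }\varepsilon>0.$$

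\begin{lemma}\label{nonempty}
For each $f\in K$ we have $0\le\rho(f)\le\frac12$ and $A(f)\neq\emptyset$. Moreover, $A(f)\subseteq\overline{a(\E(U))}$ for every open $U\ni f$.
\end{lemma}

\begin{proof}
We first check that $\E(U)$ is not thin when $U$ is open. By (a) and $\dim X\ge2$, the set $K$ is not contained in a one-dimensional subspace. Since $K$ is convex, $U$ contains a point $p\neq0$. If $q\in K\setminus\FF p$, then the points $(1-t)p+tq$ with small $t>0$ lie in $U$ and are pairwise non-proportional. Hence, after removing finitely many one-dimensional subspaces from $U$, we are left with an open set, and this set meets $\E$ by (b). It follows that $0\le\rho(f)\le\frac12$. The last claim follows too, because $m(\emptyset)=-\infty<\rho(f)$.

Suppose $A(f)=\emptyset$. By compactness, $D$ is covered by finitely many sets $\{z;\;|z-\alpha_k|<\varepsilon_k\}$ for which there are open $U_k\ni f$ with
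$$m\big(\{e\in\E(U_k);\;|a(e)-\alpha_k|<\varepsilon_k\}\big)<\rho(f).$$
By \eqref{max}, $m(\E(\bigcap_kU_k))<\rho(f)$, contrary to the definition of $\rho(f)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $f_0,f_1\in K$, $\alpha_0\in A(f_0)$ and $\alpha_1\in A(f_1)$. Then
$$|\alpha_0-\alpha_1|\le2\rho\Big(\frac{f_0+f_1}2\Big)-\rho(f_0)-\rho(f_1).$$
\end{lemma}

\begin{proof}
Put $\Delta:=|\alpha_0-\alpha_1|+\rho(f_0)+\rho(f_1)$. Fix an open set $U\ni\frac12(f_0+f_1)$ and $\varepsilon>0$. It suffices to prove that
\begin{equation}\label{goal}
\Delta\le2m(\E(U))+18\varepsilon.
\end{equation}
For $j=0,1$ choose open $U_j\ni f_j$ with $\frac12(U_0+U_1)\subseteq U$ and $m(\E(U_j))<\rho(f_j)+\varepsilon$, and let
$$\Omega_j:=\{e\in\E(U_j);\;|a(e)-\alpha_j|<\varepsilon\}.$$
Then $\rho(f_j)\le m(\Omega_j)<\rho(f_j)+\varepsilon$. For $w\in L_1^+$, truncation at the level $w$ gives a decomposition
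$$R(e)=b(e)+d(e),\qquad|b(e)|\le w,\qquad|d(e)|=(|R(e)|-w)^+,$$
in which $d(e)$ is disjoint from $e$. We fix $w$ so large that
\begin{equation}\label{upper}
\|d(e)\|<\rho(f_j)+\varepsilon\ \text{ for }e\in\Omega_j,\qquad\|d(e)\|<m(\E(U))+\varepsilon\ \text{ for }e\in\E(U).
\end{equation}
The rest of the proof has three steps.

\textbf{Step 1:} For every $v\in L_1^+$ and $j\in\{0,1\}$ there is $e\in\Omega_j$ with
\begin{equation}\label{choice}
\big\||e|\wedge v\big\|<\varepsilon,\qquad\big\||d(e)|\wedge v\big\|<2\varepsilon,\qquad\|d(e)\|>\rho(f_j)-\varepsilon.
\end{equation}
Indeed, only finitely many atoms carry $v$-mass at least $\varepsilon$, so the points $e$ which violate the first inequality form a thin set. By \eqref{max}, removing them from $\Omega_j$ does not change $m(\Omega_j)\ge\rho(f_j)$. Hence some $e\in\Omega_j$ satisfies the first inequality and also
$$\rho(f_j)-\varepsilon<\big\|(|R(e)|-w-v)^+\big\|=\|d(e)\|-\big\||d(e)|\wedge v\big\|.$$
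Together with \eqref{upper}, this gives the other two inequalities.

\textbf{Step 2:} A lower estimate at midpoints. Fix $n\ge1$. We recursively choose $e_1,\dots,e_{2n}$, with $e_k\in\Omega_0$ for odd $k$ and $e_k\in\Omega_1$ for even $k$, so that $e_k$ satisfies \eqref{choice} with
$$v=v_k:=\sum_{l<k}\big(|e_l|+|d(e_l)|\big).$$
Let $g_i:=\frac12(e_{2i-1}+e_{2i})\in U$ and $\boldsymbol g:=(g_1,\dots,g_n)$. For $\boldsymbol h\in K^n$ and $\boldsymbol\lambda\in D^n$ define
$$\Phi(\boldsymbol h,\boldsymbol\lambda):=\EE\Big\|\sum_{i=1}^n\theta_i(T^*-\lambda_i)h_i\Big\|.$$
Given $\boldsymbol\lambda$ and the signs $\theta_i$, put $z_k:=\theta_i\big((a(e_k)-\lambda_i)e_k+d(e_k)\big)$ for $k\in\{2i-1,2i\}$. Then
\begin{equation}\label{split}
2\sum_{i=1}^n\theta_i(T^*-\lambda_i)g_i=\sum_{k=1}^{2n}z_k+\sum_{i=1}^n\theta_i\big(b(e_{2i-1})+b(e_{2i})\big).
\end{equation}
Since $|a(e_k)-\lambda_i|\le1$, we have $|z_k|\le|e_k|+|d(e_k)|$. Hence $|z_1+\dots+z_{k-1}|\le v_k$ and, by \eqref{choice}, $\||z_k|\wedge v_k\|<3\varepsilon$. Repeated use of \eqref{almost} yields
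$$\Big\|\sum_{k=1}^{2n}z_k\Big\|\ge\sum_{k=1}^{2n}\|z_k\|-12n\varepsilon.$$
Next, $\|z_k\|=|a(e_k)-\lambda_i|+\|d(e_k)\|$, and the same $\lambda_i$ occurs in $z_{2i-1}$ and in $z_{2i}$. Therefore
$$\|z_{2i-1}\|+\|z_{2i}\|\ge|a(e_{2i-1})-a(e_{2i})|+\rho(f_0)+\rho(f_1)-2\varepsilon\ge\Delta-4\varepsilon.$$
Estimating the last sum in \eqref{split} by \eqref{signs}, we obtain
\begin{equation}\label{lower}
2\Phi(\boldsymbol g,\boldsymbol\lambda)\ge n(\Delta-16\varepsilon)-2\sqrt n\,\|w\|\quad\text{ for all }\boldsymbol\lambda\in D^n.
\end{equation}

\textbf{Step 3:} Passing to extreme points. The operator $T^*$ is weak$^*$ continuous and the dual norm is weak$^*$ lower semicontinuous, so $\Phi$ is lower semicontinuous on $K^n\times D^n$. As $D^n$ is compact, the function $\boldsymbol h\mapsto\min_{\boldsymbol\lambda}\Phi(\boldsymbol h,\boldsymbol\lambda)$ is lower semicontinuous too. By (b), there is $\boldsymbol h\in\E(U)^n$ with
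$$\min_{\boldsymbol\lambda}\Phi(\boldsymbol h,\boldsymbol\lambda)>\min_{\boldsymbol\lambda}\Phi(\boldsymbol g,\boldsymbol\lambda)-1.$$
Now take $\lambda_i:=a(h_i)$. Then $(T^*-\lambda_i)h_i=R(h_i)=b(h_i)+d(h_i)$, so \eqref{signs} and \eqref{upper} give
$$\Phi(\boldsymbol h,\boldsymbol\lambda)\le n\big(m(\E(U))+\varepsilon\big)+\sqrt n\,\|w\|.$$
Comparing with \eqref{lower}, we arrive at
$$n(\Delta-16\varepsilon)\le2n\big(m(\E(U))+\varepsilon\big)+4\sqrt n\,\|w\|+2.$$
The function $w$ does not depend on $n$. We divide by $n$ and let $n\to\infty$ to get \eqref{goal}.
\end{proof}

\begin{lemma}\label{segment}
Let $p,q\in K$ and $f_t:=(1-t)p+tq$. If $0<s<t<1$, $\alpha\in A(f_s)$ and $\beta\in A(f_t)$, then $\alpha=\beta$.
\end{lemma}

\begin{proof}
By Lemmas \ref{nonempty} and \ref{key}, the function $\varphi(u):=\rho(f_u)$ is bounded and midpoint concave on $[0,1]$. Hence it is continuous on $(0,1)$. Let $h:=(t-s)/(2N)$ and $t_k:=s+kh$ for $0\le k\le2N$. Choose $\alpha_k\in A(f_{t_k})$ with $\alpha_0=\alpha$ and $\alpha_{2N}=\beta$. Lemma~\ref{key} says that
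$$|\alpha_{k-1}-\alpha_{k+1}|\le\delta_k:=2\varphi(t_k)-\varphi(t_{k-1})-\varphi(t_{k+1});\qquad1\le k\le2N-1.$$
In particular every $\delta_k$ is non-negative, so
$$|\alpha-\beta|\le\sum_{k\text{ odd}}\delta_k\le\sum_{k=1}^{2N-1}\delta_k=\big(\varphi(s+h)-\varphi(s)\big)+\big(\varphi(t-h)-\varphi(t)\big).$$
The right-hand side tends to zero as $N\to\infty$.
\end{proof}

\begin{lemma}\label{generic}
There is a scalar $\chi$ with the following property: for every $\varepsilon>0$, every open set $U$ contains an open set $U'$ such that $|a(e)-\chi|\le\varepsilon$ for all $e\in\E(U')$.
\end{lemma}

\begin{proof}
Consider the compact sets $C_U:=\overline{a(\E(U))}\subseteq D$, where $U$ is open. We claim that they have the finite intersection property. Given $U_1,\dots,U_k$, pick $p_i\in U_i$ and let $P\subseteq K$ be the convex hull of $p_1,\dots,p_k$. The relative interior of $P$ is dense in $P$, so it contains points $q_i\in U_i$. Any two distinct points of the relative interior lie in the interior of a segment in $P$. By Lemmas \ref{nonempty} and \ref{segment}, the sets $A(q_i)$ therefore have a common element, and it belongs to every $C_{U_i}$. This proves the claim, and we fix $\chi\in\bigcap_UC_U$.

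Now let $U$ be open, put $\eta:=\varepsilon/3$, and let $\Lambda$ be a finite $\eta$-net in $D$. The functions $N_\lambda(f):=\|(T^*-\lambda)f\|$ are bounded and lower semicontinuous on $K$. Hence $\{f\in U;\;N_\lambda(f)>\sup_UN_\lambda-\eta\}$ is an open set, and $N_\lambda$ varies by at most $\eta$ on it. After finitely many such reductions we obtain an open $U'\subseteq U$ on which this is true for every $\lambda\in\Lambda$.

Let $e,e'\in\E(U')$, and choose $\lambda,\lambda'\in\Lambda$ within $\eta$ of $a(e)$ and $a(e')$, respectively. By \eqref{diag},
\begin{align*}
2\eta&\ge N_\lambda(e')-N_\lambda(e)+N_{\lambda'}(e)-N_{\lambda'}(e')\\
&=|a(e')-\lambda|-|a(e)-\lambda|+|a(e)-\lambda'|-|a(e')-\lambda'|\ge2|a(e)-a(e')|-4\eta.
\end{align*}
Thus $C_{U'}$ has diameter at most $3\eta=\varepsilon$. Since it contains $\chi$, we are done.
\end{proof}

To obtain convexity of $V(T)$ itself, rather than of its closure, we need vectors at which an extreme functional attains its norm. For $e\in\E$ let
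$$F_e:=\{x\in X;\;\|x\|=e(x)=1\}.$$
Let $F_e^{\mathrm{sm}}$ be the set of \emph{smooth} points in $F_e$, that is, of those whose only supporting functional is $e$. The next lemma is of a kind familiar from the theory of $M$-ideals \cite{hww}, and we include a proof.

\begin{lemma}\label{face}
Let $e\in\E$ and let $g\in X^*$ be disjoint from $e$. Then $F_e\neq\emptyset$, and $g(F_e)$ contains every $z\in\FF$ with $|z|<\|g\|$. If $X$ is separable, then the same holds for $F_e^{\mathrm{sm}}$.
\end{lemma}

\begin{proof}
Suppose $y\in B_X$ and $|1-e(y)|\le\delta$, where $\delta>0$. Consider $u:=y+(1-e(y))\pi_e\in X^{**}$. If $f=\alpha e+f'$ with $f'$ disjoint from $e$, then $u(f)=\alpha+f'(y)$. Hence $\|u\|=u(e)=1$, and clearly $\|u-y\|\le\delta$. Apply Proposition~\ref{plr} to $\mathrm{span}\{y,u\}$, the functional $e$ and $\eta=\delta/2$. Then $y':=Lu/(1+\eta)$ satisfies
$$y'\in B_X,\qquad|1-e(y')|\le\delta/2,\qquad\|y'-y\|\le3\delta/2.$$
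Iterating, we obtain a Cauchy sequence whose limit $x\in F_e$ satisfies $\|x-y\|\le3\delta$.

Let $|z|\le\|g\|$. Since $\|\alpha e+\beta g\|=|\alpha|+|\beta|\|g\|$, the functional $\alpha e+\beta g\mapsto\alpha+\beta z$ has norm one. By the theorems of Hahn--Banach and Goldstine, for each $\delta>0$ there is $y\in B_X$ with $|e(y)-1|\le\delta$ and $|g(y)-z|\le\delta$. The previous paragraph then gives $x\in F_e$ with $|g(x)-z|\le\delta+3\delta\|g\|$. So $g(F_e)$ is a dense convex subset of $\{z;\;|z|\le\|g\|\}$, and therefore contains its interior.

Finally, let $X$ be separable, let $(x_n)_{n\ge1}$ be dense in $F_e$, and put $x_0:=\sum_n2^{-n}x_n\in F_e$. A supporting functional $f=\alpha e+f'$ at $x_0$ equals $1$ at each $x_n$, and hence on all of $F_e$. Then $f'$ is constant on $F_e$, which forces $f'=0$ by the first part. Thus $f=e$, that is, $x_0\in F_e^{\mathrm{sm}}$. A functional which supports $(1-t)x+tx'$, where $x,x'\in F_e$ and $0<t\le1$, also supports $x'$. It follows that $F_e^{\mathrm{sm}}$ is convex and dense in $F_e$. So $g(F_e^{\mathrm{sm}})$ is again a dense convex subset of $\{z;\;|z|\le\|g\|\}$.
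\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The diagonal $a_T(e)$ depends linearly on $T$. By scaling, Lemma~\ref{generic} therefore provides a scalar $\chi(T)$ for every $T\in\B(X)$. Applying the lemma to $S$, $T$ and $S+cT$ on successively smaller open sets, we find for each $\varepsilon>0$ one extreme point at which all three diagonals are within $\varepsilon$ of the corresponding values of $\chi$. Hence $\chi(S+cT)=\chi(S)+c\chi(T)$.

Fix $T$ and $\varepsilon>0$, and write $\chi=\chi(T)$ and $r=r(T)$. By (a), $r=\sup_{f\in K}\|(T^*-\chi)f\|$, so
$$U:=\{f\in K;\;\|(T^*-\chi)f\|>r-\varepsilon\}$$
is an open set. Lemma~\ref{generic} and \eqref{diag} give $e\in\E(U)$ with
\begin{equation}\label{good}
|a(e)-\chi|\le\varepsilon\quad\text{ and }\quad\|R(e)\|>r-2\varepsilon.
\end{equation}
Using \eqref{diag} again, we get
$$\|T-\lambda I\|\ge|a(e)-\lambda|+\|R(e)\|\ge|\chi-\lambda|+r-3\varepsilon$$
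for every $\lambda$. Let $\varepsilon\to0$. The opposite inequality is the triangle inequality, and (1) follows.

The second inclusion in (2) holds because $|f(Tx)-\chi|=|f((T-\chi I)x)|\le r$ whenever $\|x\|=\|f\|=f(x)=1$. For the first one, take $e$ as in \eqref{good}. For each $x\in F_e$,
$$a(e)+R(e)(x)=e(Tx)\in V(T).$$
By Lemma~\ref{face}, these numbers include every $z$ with $|z-a(e)|<\|R(e)\|$, and hence every $z$ with $|z-\chi|<r-3\varepsilon$. This proves (2). If $X$ is separable, we may restrict $x$ to $F_e^{\mathrm{sm}}$. At such a point each of Lumer's selections must choose $e$, so $e(Tx)\in W(T)$. This proves (3).

A set which lies between an open disc and its closure is convex. If $r=0$, then $V(T)=W(T)=\{\chi\}$. This gives the last assertion.
\end{proof}

\begin{remark}\label{model}
\textup{Here is the standard model of $\GG$, which shows directly that separable spaces of Poulsen type exist over both fields. Choose $\varphi_n$ in the unit ball of $\ell_1^n$ so that every finitely supported vector of $B_{\ell_1}$ with rational real and imaginary parts occurs, padded with zeros, as $\varphi_n$ for infinitely many $n$. The subspaces
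$$E_n:=\{x\in\ell_\infty;\;x_{k+1}=\varphi_k(x_1,\dots,x_k)\text{ for all }k\ge n\}$$
increase with $n$, and the first $n$ coordinates identify $E_n$ isometrically with $\ell_\infty^n$. The closure $X$ of such a union is an $L_1$-predual \cite{ll,no}. The $k$-th coordinate functional is extreme in $B_{X^*}$, because its restriction to $E_n$ is extreme for every $n\ge k$. Since the $(n+1)$-st coordinate functional acts on $E_n$ as $\varphi_n$, the coordinate functionals are weak$^*$ dense in $B_{X^*}$.}
\end{remark}

\begin{remark}\label{C01}
\textup{On the complex space $C[0,1]$ let $h_0(t)=(1-2t)^+$, $h_1(t)=(2t-1)^+$ and
$$Tx=i(h_0-h_1)x+c_0h_0+c_1h_1,\qquad c_0=\tfrac12(x(1)+x(0)),\quad c_1=\tfrac12(x(1)-x(0)).$$
Taking $x=1$ with evaluation at $0$, and $x=2t-1$ with evaluation at $1$, we see that $1\pm i\in V(T)$. Now let a measure $f$ support a unit vector $x$, and put $s_j=\int h_j\,d|f|$. Then
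$$f(Tx)=i(s_0-s_1)+c_0f(h_0)+c_1f(h_1),$$
where $|f(h_j)|\le s_j$, $s_0+s_1\le1$ and $|c_0|^2+|c_1|^2\le1$. If $\operatorname{Re}f(Tx)=1$, then the Cauchy--Schwarz inequality forces $\{s_0,s_1\}=\{0,1\}$, and so $f(Tx)=1\pm i$. Thus $1\notin V(T)$, and $V(T)$ is not convex.}
\end{remark}

Theorem~\ref{main} also determines which operators are orthogonal to the identity, and it yields a non-Hilbert complex space on which Stampfli's formula holds. Recall that $S$ is \emph{Birkhoff--James orthogonal} to $T$, written $S\perp T$, if $\|S+\lambda T\|\ge\|S\|$ for all $\lambda\in\FF$.

\begin{corollary}
Let $X$ be of Poulsen type and let $S,T\in\B(X)$. Then:
\begin{enumerate}
\item $T\perp I$ if and only if $\chi(T)=0$, while $I\perp T$ if and only if $|\chi(T)|\le r(T)$,
\item $\displaystyle\sup_{\|Y\|\le1}\|SY-YT\|=\min_{\lambda\in\FF}\big(\|S-\lambda I\|+\|T-\lambda I\|\big)$.
\end{enumerate}
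In particular, the derivation $Y\mapsto TY-YT$ of $\B(X)$ has norm $2\operatorname{dist}(T,\FF I)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}(1), $\chi(T)$ is the only minimizer of $\lambda\mapsto\|T-\lambda I\|$, and $\|I+\lambda T\|=|1+\lambda\chi(T)|+|\lambda|r(T)$. The latter is at least $1$ for all $\lambda$ if $|\chi(T)|\le r(T)$. Otherwise it is less than $1$ at $\lambda=-1/\chi(T)$. This proves (1).

The minimum in (2) equals $|\chi(S)-\chi(T)|+r(S)+r(T)$. It is an upper bound for the supremum, since $SY-YT=(S-\lambda I)Y-Y(T-\lambda I)$. Conversely, let $z=f(Sx)\in V(S)$, where $\|x\|=\|f\|=f(x)=1$. For $g\in B_{X^*}$ the operator $Y:=g(\cdot)x$ is a contraction, and $(SY-YT)^*f=(z-T^*)g$. Taking the supremum over $g$, we see that the left-hand side of (2) is at least
$$\|T-zI\|=|z-\chi(T)|+r(T).$$
By Theorem~\ref{main}(2), the supremum of this over $z\in V(S)$ is $|\chi(S)-\chi(T)|+r(S)+r(T)$.
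\end{proof}

\end{document}
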